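\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{question}[definition]{Question}
\newtheorem{claim}{Claim}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\title[Openness of strong minimality]{On the openness of strong minimality for polynomial vector fields}
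\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C45, 12H05, 34M45, 32M25}

\begin{document}

\begin{abstract}
We study the invariant algebraic curves of polynomial vector fields of degree $d$ in dimension $n$ whose leading form has an isolated zero. Dicritical singularities are allowed. Unless the exponents at infinity satisfy a resonance of explicitly bounded level, any invariant curve, of any degree and over any differential field, forces the existence of one of degree at most $(d^n-1)/(d-1)$. In the plane, this gives a finite test for minimality and for strong minimality. It also confines the planar vector fields which are not strongly minimal to a closed analytic subset of a Zariski-open set.

It follows that an open dense set of real planar vector fields of degree $d\geq 2$ is strongly minimal and that, in every dimension, an open dense set of real vector fields has no classical solution besides the equilibria.
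\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The model theory of differential fields describes the algebraic relations between the solutions of a differential equation once the equation is known to be strongly minimal. Jaoui \cite{Jao23} proved that this is the typical situation. In the space $\Xi(n,d)$ of complex systems
$$(S):\quad y_i'=f_i(y_1,\ldots,y_n),\qquad i=1,\ldots,n,$$
given by polynomials of degree at most $d$, with $n,d\geq 2$, strong minimality holds outside of a countable union of proper algebraic subsets.

The theorem gives no way to decide whether a given system lies in this union, and it leaves open the possibility that the union is dense. The structure of the exceptional set is the first of the open problems listed in \cite{Jao23}, and it is the subject of this article.

\subsection{Strong minimality and the Poincar\'e problem}
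The system $(S)$ is strongly minimal when it has no invariant subvariety of dimension $0<r<n$ over any differential field. Each possible degree of such a subvariety contributes one piece of the exceptional set. To pass from countably many pieces to finitely many, one needs a bound for this degree. Finding such a bound is the Poincar\'e problem.

The classical obstruction comes from the \emph{dicritical} singular points, through which an invariant curve can pass with arbitrarily many branches. A node with a rational, non-integral eigenvalue ratio greater than one is of this kind. Hence the vector fields with a dicritical point are Zariski-dense, and they are even dense in some open sets of real vector fields. Any description of the exceptional set in algebraic or analytic terms has to deal with them.

\subsection{State of the art}
The planar case of Jaoui's theorem appeared for $d\geq3$ in \cite{Jao21}. The general case rests on a non-resonant singular point and on the theorems of Coutinho and Pereira \cite{CP06,Cou11} on very general foliations.

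In the affine plane, and with the line at infinity invariant, an invariant curve has degree at most $d+1$ if its union with this line is nodal \cite{CLN91}, if there is no dicritical singularity \cite{Car94}, or if the singular points at infinity are nondegenerate and are not rational nodes \cite{Wal00}. The open dense sets of complex foliations without algebraic leaves found in \cite{LN88,LS96} are likewise obtained by avoiding the dicritical points; see \cite{FS25} for a recent discussion of the planar problem.

When dicritical points are present, the degree is unbounded even in families with fixed local types \cite{LN02}, and even for quadratic systems without a rational first integral \cite{CL02}. Huang, Liu and Zhang \cite{HLZ26} recently gave an algorithm deciding the existence of a rational first integral in the plane. Their bounds depend on the reduction of singularities and do not cover isolated invariant curves.

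\subsection{Statement of the main results}
The coefficients of $(S)$ may be taken in any algebraically closed differential field $(k,\delta)$ of characteristic zero. The main case is $k=\C$ with $\delta=0$. An \emph{extension} will always be an algebraically closed differential field containing $k$. We fix $n,d\geq2$ and set
$$N=\frac{d^n-1}{d-1},\qquad B=2N^2+d.$$

Let $f^\circ$ be the homogeneous part of degree $d$ of $f=(f_1,\ldots,f_n)$. We say that $(S)$ is \emph{regular at infinity} if the origin is the only zero of $f^\circ$. A \emph{singular point at infinity} is then a direction $[\xi]\in\PP^{n-1}$ with $f^\circ(\xi)=\xi$, and there are at most $N$ of them. The \emph{exponents} at $[\xi]$ are the $n-1$ eigenvalues of $\mathrm{Id}-df^\circ_\xi$ acting on $k^n/k\xi$. Up to the factor $d-1$, they are the nontrivial Kovalevskaya exponents.

\begin{definition}
The system $(S)$ has a \emph{small resonance} if, at some singular point at infinity, a nonempty sum of positive rational exponents, with repetitions allowed, is an integer not exceeding $B$.
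\end{definition}

In the plane, this means that some exponent is a positive fraction with numerator at most $B$. All the other rational nodes at infinity are allowed, and nothing is required of the singular points in the affine space.

We call a curve in $\A^n$ \emph{transversal} if its number of points at infinity equals its degree. The points at infinity of an invariant curve are singular points, so a transversal invariant curve has degree at most $N$.

\begin{thmx}\label{thmA}
Assume that $(S)$ is regular at infinity and has no small resonance. For every invariant curve $C$, defined over any extension, there is a transversal invariant curve defined over $k$ with the same points at infinity as $C$. Consequently, the following are equivalent:
\begin{itemize}
\item[(a)] $\trdeg(L(y)/L)=1$ for some solution $y$ of $(S)$ and some extension $L$,
\item[(b)] $(S)$ has a transversal invariant curve over $k$,
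\item[(c)] some nonempty set of singular points at infinity satisfies the Abel relations of Definition \ref{def-abel} with all weights equal to one.
\end{itemize}
\end{thmx}

Condition (c) is a finite list of explicit equations. The degree of $C$ itself cannot be bounded under these hypotheses, see Example \ref{ex-darboux}. In the plane, however, the transversal curves account for all the others.

\begin{thmx}\label{thmB}
Assume that $n=2$ and that $(S)$ is regular at infinity and has no small resonance. Let $F_1,\ldots,F_m\in k[y_1,y_2]$ be equations of its irreducible transversal invariant curves. Then $\sum\deg F_i\leq d+1$, and exactly one of the following holds.
\begin{itemize}
\item[(i)] The curves $F_i=0$ are the only irreducible invariant curves over any extension. The solutions with $F_1\cdots F_m\neq0$ form a strongly minimal set.
\item[(ii)] For some nonzero $a\in\Z^m$, the function $U=F_1^{a_1}\cdots F_m^{a_m}$ satisfies $U'=\kappa U$ with $\kappa\in k$. The generic type of $(S)$ is nonorthogonal to the constants and is not minimal.
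\end{itemize}
In particular, $(S)$ is strongly minimal if and only if $m=0$.

When $k=\C$, the strongly minimal set in \textup{(i)} is geometrically trivial. Moreover, an irreducible complex invariant curve other than the $F_i=0$ exists only if some $U$ as in \textup{(ii)} is a first integral.
\end{thmx}

The bound $d+1$ of \cite{CLN91,Car94,Wal00} therefore persists in the presence of rational nodes, with the Darboux integrable systems as the only exceptions. As an illustration, the system
\begin{equation}\label{eq-example}
y_1'=23y_2^2-y_1^2,\qquad y_2'=22y_1y_2+1
\end{equation}
has three rational nodes at infinity, and a computation of a few lines shows that it is strongly minimal (Example \ref{ex-23}).

The third result describes the exceptional set. Let $\Omega\subset\Xi(n,d)$ be the dense Zariski-open set of the systems which are regular at infinity and have no exponent in $\{0,1,\ldots,B\}$. Let $\mathcal E\subset\Omega$ be the set of systems satisfying (a). For $n=2$, these are exactly the systems of $\Omega$ which are not strongly minimal.

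\begin{thmx}\label{thmC}
Let $n,d\geq2$.
\begin{itemize}
\item[(1)] The intersection of $\mathcal E$ with any compact subset of $\Omega$ is contained in a proper algebraic subset of $\Xi(n,d)$.
\item[(2)] An open dense set of real systems of $\Xi(n,d)$ lies in $\Omega\setminus\mathcal E$. For $n=2$, these systems are strongly minimal and geometrically trivial.
\item[(3)] For $n=2$, we have $\mathcal T\subset\mathcal E\subset\mathcal T\cup\mathcal R$. Here $\mathcal T$ is a proper Zariski-closed subset of $\Omega$, and $\mathcal R$ is the locally finite union of the hypersurfaces on which an exponent equals $b/a$, for integers $a\geq1$ and $1\leq b\leq B$. Furthermore, every system of $\Omega\setminus\mathcal R$ has the same leading form as a strongly minimal system.
\end{itemize}
\end{thmx}

By (3), strong minimality is an open condition on $\Omega\setminus\mathcal R$. If an irreducible family inside $\Omega$ has one strongly minimal member outside $\mathcal R$, then all its members outside a proper closed analytic subset are strongly minimal. For these planar families, this answers the specialization question of \cite{Jao23}, with a closed set in place of a countable union. In every dimension, a system of $\Omega\setminus\mathcal E$ has no nonconstant classical solution (Corollary \ref{cor-classical}).

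\subsection{Description of proof methods and organization of the paper}
At each singular point at infinity, the equation determines a formal arc up to order $B$. This is recalled in Section 2. The branches of an invariant curve $C$ through this point may be numerous and may leave the arc very early. In Section 3 we show that they do so through fractional powers, which a trace cannot detect below the level of the first resonance. Up to order $B$, the traces of polynomials along $C$ are thus those of a weighted sum of at most $N$ arcs.

These traces are polynomials, so the arcs satisfy the relations of Abel's theorem to a finite order. In Section 4 we prove that this finite order is enough to complete the arcs into an invariant curve, which gives Theorem A. Theorem B is proved in Section 5 by comparing cofactors, and Theorem C in Section 6.

That analytic arcs with algebraic traces lie on an algebraic curve is the classical converse of Abel's theorem, see \cite{Gri76,Woo84}. The Hankel determinants used below go back to Prony and Kronecker. Puiseux expansions at infinity and their power sums have been used to search for invariant curves, in particular by Demina \cite{Dem21}. The new steps are Lemma \ref{lem-integer}, which replaces an unbounded number of branches by one arc, and the finite-order converse of Proposition \ref{prop-converse}, which also yields invariance.

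\subsection{Open questions}
The results above fall short of the best possible form of Jaoui's theorem in two respects.

\subsubsection*{Zariski-openness} The set $\mathcal R$ is closed, but it is Zariski-dense. At a point with exponent $1/a$, a branch may contain a term $cw^{1/a}$ whose $a$-th power already contributes to the traces at order one. Our argument gives no control on this contribution.

\begin{question}
Is $\mathcal E$ contained in a proper algebraic subset of $\Xi(n,d)$?
\end{question}

\subsubsection*{Subvarieties of higher dimension} For $n\geq3$, Theorem A only concerns curves. It decides strong minimality under a further hypothesis on $f^\circ$ (Corollary \ref{cor-higher}).

\begin{question}
For $n\geq3$, is an open dense set of real systems of $\Xi(n,d)$ strongly minimal?
\end{question}

\section{Preliminaries}

From now on, $(S)$ is assumed to be regular at infinity. We write $H$ for the hyperplane at infinity of $\A^n\subset\PP^n$. Curves are reduced and of pure dimension one, but they may be reducible.

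\subsection{Invariant subvarieties and solutions}
For an extension $L$, let $D$ be the derivation of $L[y]$ which extends $\delta$ and satisfies $Dy_i=f_i$. A closed subvariety defined over $L$ is \emph{invariant} if its ideal is stable under $D$. In characteristic zero, the minimal primes of an ideal stable under a derivation are stable as well. The components of an invariant subvariety are therefore invariant.

The next statement is a standard consequence of quantifier elimination in differentially closed fields \cite{MMP06}.

\begin{fact}\label{fact-dictionary}
The irreducible invariant subvarieties over $L$ are the loci over $L$ of the solutions of $(S)$. If $W\subsetneq\A^n$ is invariant, the solutions outside $W$ form a strongly minimal set if and only if, over every extension, each irreducible invariant subvariety of dimension $0<r<n$ is contained in $W$.
\end{fact}

The following result is only used for the assertions on geometric triviality.

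\begin{fact}[{\cite{HS96}; see \cite[Section 5.1]{CFN20} and \cite{Jao23}}]\label{fact-HS}
If the solution set of a vector field on a smooth irreducible complex variety of dimension at least two is strongly minimal, then it is geometrically trivial.
\end{fact}

\subsection{Points at infinity}
The equations $f^\circ(\xi)=\xi$ have no solution on $H$. By B\'ezout's theorem, they have at most $d^n-1$ nonzero solutions. Each singular point at infinity corresponds to $d-1$ of them, so there are at most $N$ such points. They are defined over $k$.

\begin{lemma}\label{lem-cone}
If $Z$ is invariant over an extension $L$, then the cone over $\overline Z\cap H$ is invariant under the $L$-linear derivation $\sum f_i^\circ\partial_{y_i}$. In particular, the points at infinity of an invariant curve are singular points at infinity.
\end{lemma}

\begin{proof}
The cone is defined by the leading forms $P^\circ$ of the polynomials $P$ vanishing on $Z$. Since $d\geq2$, the form $\sum f_i^\circ\partial_{y_i}P^\circ$ is either zero or the leading form of $DP$. This proves the first assertion. For a curve, the components of the cone are invariant lines. If $\xi$ spans one of them, then $f^\circ(\xi)$ is a nonzero multiple of $\xi$, and we may rescale $\xi$.
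\end{proof}

After a linear change of coordinates over $\Q$, we assume that $y_1$ vanishes at no singular point at infinity and that $y_2/y_1$ separates these points. We work in the chart
$$w=1/y_1,\qquad s=(s_2,\ldots,s_n)=(y_2/y_1,\ldots,y_n/y_1),\qquad z=s_2 .$$
The degree of an element of $L[w,s]$ always means its total degree. The polynomials $g_i(w,s)=w^df_i(1/w,s/w)$ have degree at most $d$. The derivation $\partial=w^{d-1}D$ satisfies
$$\partial w=-wg_1,\qquad \partial s_i=g_i-s_ig_1,\qquad \partial c=w^{d-1}\delta c\quad(c\in L).$$
It preserves $L[w,s]$ and raises degrees by at most $d$.

\subsection{The arcs at infinity}
For a vector $s(w)$ of Puiseux series with coefficients in $L$, consider the equations
\begin{equation}\label{eq-E}
g_1(w,s)\,w\frac{ds_i}{dw}=s_ig_1(w,s)-g_i(w,s)+w^{d-1}\delta s_i,\qquad i=2,\ldots,n,
\end{equation}
where $\delta$ acts on the coefficients. They say that evaluation at $s(w)$ transforms $\partial$ into the derivation $-g_1(w,s(w))\,w\frac{d}{dw}+w^{d-1}\delta$.

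Let $(0,s^0)$ be a singular point at infinity. The polynomial $g_1$ does not vanish there, while the $s_i-g_i/g_1$ do. The Jacobian matrix $\Lambda$ of the latter functions with respect to $s$ represents $\mathrm{Id}-df^\circ_\xi$ on $k^n/k\xi$, so its eigenvalues are the exponents. Write $s=s^0+\sum_{\alpha>0}c_\alpha w^\alpha$. After division by $g_1$, the equations \eqref{eq-E} become a recursion
\begin{equation}\label{eq-rec}
(\alpha-\Lambda)c_\alpha=R_\alpha\qquad(\alpha>0).
\end{equation}
Each coordinate of $R_\alpha$ is a finite $k$-linear combination of products of $l\geq0$ factors. The $i$-th factor is a coordinate of $c_{\beta_i}$ or of $\delta c_{\beta_i}$, where all the $\beta_i$ are smaller than $\alpha$ and $\alpha-\beta_1-\cdots-\beta_l\in\N$.

Denote the singular points at infinity by $x_j$, and suppose that no exponent lies in $\{1,\ldots,B\}$. By \eqref{eq-rec}, the equations \eqref{eq-E} have exactly one solution $\hat s_j\in(L[w]/(w^{B+1}))^{n-1}$ centered at $x_j$, and its coefficients lie in $k$.

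\begin{definition}
We call $\hat s_j$ the \emph{arc} at $x_j$, and we denote its $z$-coordinate by $\hat z_j$. We write
$$\varepsilon_j:L[w,s]\rightarrow L[w]/(w^{B+1}),\qquad p\mapsto p(w,\hat s_j).$$
\end{definition}

By \eqref{eq-E}, the kernel of $\varepsilon_j$ is stable under $\partial$. In the rest of the text, the symbol $\equiv$ denotes congruence modulo $w^{B+1}$.

\section{Traces along an invariant curve}

\subsection{The integral part of a branch}
For a Puiseux series $u=\sum_{\alpha\geq0}u_\alpha w^\alpha$, set
$$\pi(u)=u_0+u_1w+\cdots+u_Bw^B\in L[w]/(w^{B+1}).$$
This linear map discards the fractional powers. It is not multiplicative in general.

\begin{lemma}\label{lem-integer}
Assume that $(S)$ has no small resonance. Let $s(w)$ be a Puiseux solution of \eqref{eq-E} centered at $x_j$. Then $\pi(p(w,s(w)))=\varepsilon_j(p)$ for every $p\in L[w,s]$.
\end{lemma}

\begin{proof}
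Let $\Sigma$ be the set of nonempty sums of positive rational exponents at $x_j$, and consider the monoid $\mathcal M=\N\cup(\Sigma+\N)$.

The support of $s(w)$ lies in $\mathcal M$. Otherwise, let $\alpha\notin\mathcal M$ be minimal with $c_\alpha\neq0$. A nonzero term of $R_\alpha$ would express $\alpha$ as a sum of elements of $\mathcal M$, so $R_\alpha=0$. By \eqref{eq-rec}, the positive rational number $\alpha$ is then an exponent. Hence $\alpha\in\Sigma$, a contradiction.

Since there is no small resonance, $\Sigma+\N$ does not meet $\{0,\ldots,B\}$. So if $\alpha,\beta\in\mathcal M$ and $\alpha+\beta\in\{0,\ldots,B\}$, then both $\alpha$ and $\beta$ lie in $\{0,\ldots,B\}$. It follows that $\pi$ is a homomorphism on the ring of Puiseux series supported in $\mathcal M$. It also commutes with $w\frac d{dw}$ and with $\delta$. Applying it to \eqref{eq-E}, we see that $\pi(s(w))$ is a solution modulo $w^{B+1}$. Therefore $\pi(s(w))=\hat s_j$, and the lemma follows.
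\end{proof}

\subsection{The Abel relations}

\begin{definition}\label{def-abel}
Let $J$ be a nonempty set of singular points at infinity and let $(e_j)_{j\in J}$ be positive integers. We say that $J$ satisfies the \emph{Abel relations with weights $e_j$} if, for every monomial $s^\nu$, the coefficient of $w^l$ in
$$\sum_{j\in J}e_j\,\varepsilon_j(s^\nu)$$
vanishes whenever $|\nu|<l\leq B$.
\end{definition}

Let $C$ be an invariant curve of degree $e$ over an extension $L$, and let $J$ be its set of points at infinity. By Lemma \ref{lem-cone}, $y_1$ vanishes at no point of $J$. Hence $y_1:C\rightarrow\A^1$ is finite of degree $e$. Its fiber over $y_1=1/w$ consists of $e$ vectors of Puiseux series $s^1(w),\ldots,s^e(w)$, which we call the \emph{branches} of $C$. The number $e_j$ of branches centered at $x_j$ is the intersection multiplicity of $\overline C$ and $H$ at $x_j$.

Each branch satisfies \eqref{eq-E}. Indeed, it embeds the function field of a component of $C$ into the field of Puiseux series. The derivations $\partial$ and $-g_1w\frac d{dw}+w^{d-1}\delta$ agree on $L(w)$, so they agree on this algebraic extension.

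\begin{proposition}\label{prop-trace}
Assume either that $(S)$ has no small resonance, or that $C$ is transversal and no exponent lies in $\{1,\ldots,B\}$. Then, for every monomial $s^\nu$, the sum $\sum_{\sigma=1}^e s^\sigma(w)^\nu$ is a polynomial in $w$ of degree at most $|\nu|$, and
\begin{equation}\label{eq-trace}
\sum_{\sigma=1}^e s^\sigma(w)^\nu\equiv\sum_{j\in J}e_j\,\varepsilon_j(s^\nu).
\end{equation}
In particular, $J$ satisfies the Abel relations with weights $e_j$.
\end{proposition}

\begin{proof}
The sum equals $w^{|\nu|}$ times the trace of $y_2^{\nu_2}\cdots y_n^{\nu_n}$ under $y_1:C\rightarrow\A^1$. This trace is a polynomial in $y_1=1/w$, and the branches involve no negative power of $w$. So the sum is a polynomial in $w$ of degree at most $|\nu|$.

The sum is therefore congruent to its image under $\pi$. In the first case, \eqref{eq-trace} follows by applying Lemma \ref{lem-integer} to each branch. In the second case, there is one branch at each point of $J$. It is a power series, so it is congruent to the arc.
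\end{proof}

\section{A converse of Abel's theorem at finite order}

\subsection{From arcs to an invariant curve}

\begin{proposition}\label{prop-converse}
Assume that no exponent lies in $\{1,\ldots,B\}$ and that $J$ satisfies the Abel relations with some weights $e_j$. Then there is a transversal invariant curve over $k$ whose set of points at infinity is $J$.
\end{proposition}

\begin{proof}
Set $r=|J|$, so that $B\geq2r^2+d$. Let $T:k[w,s]\rightarrow k[w]$ be the $k[w]$-linear map which sends $s^\nu$ to the representative of degree at most $B$ of $\sum e_j\varepsilon_j(s^\nu)$. By the Abel relations, every $p\in k[w,s]$ satisfies
\begin{equation}\label{eq-T}
\deg T(p)\leq\deg p\qquad\text{and}\qquad T(p)\equiv\sum_{j\in J}e_j\,\varepsilon_j(p).
\end{equation}
The ideal $\mathfrak n=\bigcap_{j\in J}\ker\varepsilon_j$ of $k[w,s]$ is stable under $\partial$. A polynomial in $w$ of degree at most $B$ which is divisible by $w^{B+1}$ is zero, so \eqref{eq-T} gives
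\begin{equation}\label{eq-gap}
p\in\mathfrak n\ \text{ and }\ \deg p+\deg p'\leq B\quad\Longrightarrow\quad T(pp')=0.
\end{equation}

We extend $T$ to a $k(w)$-linear form on $k(w)[s]$. The Hankel determinant
$$\Delta=\det\big(T(z^{a+b})\big)_{0\leq a,b<r}\equiv\prod_{j\in J}e_j\cdot\prod_{i<j}(\hat z_i-\hat z_j)^2$$
does not vanish at $w=0$, because $z$ separates the points of $J$. Let $E$ be the $k(w)$-span of $1,z,\ldots,z^{r-1}$. Since $\Delta\neq0$, there is a unique linear projection $\Pi:k(w)[s]\rightarrow E$ such that
$$T\big((p-\Pi p)z^b\big)=0\qquad\text{for }0\leq b<r.$$

\begin{claim}\label{claim1}
For $p\in k[w,s]$, the element $[p]=\Delta\cdot(p-\Pi p)$ lies in $\mathfrak n$ and has degree at most $r(r-1)+\deg p$.
\end{claim}

\begin{proof}[Proof of the claim]
Consider the square matrix of size $r+1$ whose rows are
$$\big(T(u),\,T(uz),\,\ldots,\,T(uz^{r-1}),\,u\big)\qquad\text{for }u=1,z,\ldots,z^{r-1},p.$$
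Expansion along the last column shows that its determinant lies in $\Delta p+E$. Multiplying the determinant by $z^b$ with $b<r$ and applying $T$ produces two equal columns, hence zero. So this determinant is $[p]$, and the bound on its degree follows from \eqref{eq-T}.

Now apply $\varepsilon_i$ to the matrix, for some $i\in J$. By \eqref{eq-T}, its $r+1$ columns become linear combinations of the $r$ columns $(\varepsilon_j(u))_u$ with $j\in J$. Thus $\varepsilon_i([p])=0$.
\end{proof}

For $i=2,\ldots,n$, let $S_i$ be the endomorphism $u\mapsto\Pi(s_iu)$ of $E$.

\begin{claim}\label{claim2}
The $S_i$ commute, and $p(w,S_2,\ldots,S_n)\cdot1=\Pi(p)$ for every $p\in k[w,s]$ of degree at most $B-r^2$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\deg p\leq B-r^2$ and $b<r$. Then $\deg[p]+\deg(s_iz^b)\leq B$, so $T([p]s_iz^b)=0$ by \eqref{eq-gap} and Claim \ref{claim1}. This means that $\Pi(s_i(p-\Pi p))=0$, that is,
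$$\Pi(s_ip)=S_i\Pi(p).$$
For $a<r$, we may take $p=s_lz^a$, since $r\leq B-r^2$. We obtain $S_iS_lz^a=\Pi(s_is_lz^a)$, which is symmetric in $i$ and $l$. The second assertion follows from the displayed identity by induction on monomials.
\end{proof}

The space $E$ is thus a $k(w)[s]$-module, and it is generated by $1$. Its annihilator $\mathfrak a$ is an ideal of codimension $r$ in $k(w)[s]$.

If $p\in\mathfrak n$ has degree at most $r^2+d$, then $p\in\mathfrak a$. Indeed, $T(pz^b)=0$ for $b<r$ by \eqref{eq-gap}, so $\Pi(p)=0$, and Claim \ref{claim2} applies because $r^2+d\leq B-r^2$.

Consider now
$$q_2=[z^r],\qquad q_i=[s_i]\quad(3\leq i\leq n).$$
These polynomials lie in $\mathfrak n$ and have degree at most $r^2$. The $\partial q_i$ therefore lie in $\mathfrak n$ and have degree at most $r^2+d$. Hence all the $q_i$ and $\partial q_i$ belong to $\mathfrak a$. The quotient of $k(w)[s]$ by the $q_i$ has dimension $r$, so they generate $\mathfrak a$. We conclude that $\mathfrak a$ is stable under $\partial$, and so under $D$.

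The polynomial $q_2/\Delta$ is monic of degree $r$ in $z$, and its coefficients are regular at $w=0$. Modulo $w^{B+1}$, it has the roots $\hat z_j$, which are distinct modulo $w$. By Hensel's lemma, it has $r$ distinct roots in $k[[w]]$, congruent to the $\hat z_j$. The equations $q_i=0$ then determine the other coordinates. So $\mathfrak a$ is a radical ideal whose $r$ zeros are power series congruent to the arcs $\hat s_j$, $j\in J$.

Finally, $k(w)[s]=k(y_1)[y_2,\ldots,y_n]$ is a localization of $k[y]$. The ideal $\mathfrak a\cap k[y]$ defines an invariant curve $\Gamma$. By Lemma \ref{lem-cone}, all the points at infinity of $\Gamma$ lie in our chart. Its branches are the $r$ zeros of $\mathfrak a$. Thus $\Gamma$ has degree $r$, and its set of points at infinity is $J$.
\end{proof}

\subsection{The proof of Theorem A}

\begin{proof}[Proof of Theorem \ref{thmA}]
The first assertion follows from Propositions \ref{prop-trace} and \ref{prop-converse}. By Fact \ref{fact-dictionary}, condition (a) holds if and only if there is an invariant curve over some extension, so (a) and (b) are equivalent. Proposition \ref{prop-trace} shows that (b) implies (c), and Proposition \ref{prop-converse} gives the converse.
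\end{proof}

\begin{lemma}\label{lem-disjoint}
Assume that $(S)$ has no small resonance. Two irreducible transversal invariant curves with a common point at infinity are equal. Hence all such curves are defined over $k$, and the sum of their degrees is at most $N$.
\end{lemma}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ pass through $x_j$. Their branches at $x_j$ are both congruent to $\hat s_j$. The curve $\overline\Gamma$ is the set-theoretic intersection of hypersurfaces of degree at most $N$. Each of these meets $\overline{\Gamma'}$ at $x_j$ with multiplicity greater than $B$. Since $B>N^2$, it contains $\Gamma'$ by B\'ezout's theorem. So $\Gamma=\Gamma'$. The components of a transversal curve are transversal, and the last assertion follows from Theorem A.
\end{proof}

\section{Minimality and strong minimality in the plane}

In this section, $n=2$ and $(S)$ has no small resonance. We have $N=d+1$. An irreducible polynomial $F$ defines an invariant curve if and only if $DF=h_FF$ for some polynomial $h_F$, called its \emph{cofactor}. By Lemma \ref{lem-cone}, such a curve avoids the point $[0:1]$ of $H$. We normalize $F$ to be monic in $y_2$, of degree $\deg F$ in this variable. This applies in particular to the polynomials $F_1,\ldots,F_m$ of Theorem B.

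\subsection{Comparison of cofactors}

\begin{lemma}\label{lem-cofactor}
Let $F\in L[y_1,y_2]$ be the normalized equation of an irreducible invariant curve of degree $e$. There is a product $G$ of powers of the $F_i$ such that $\deg G=e$, $\deg(F-G)<e-B$, and $F$ and $G$ have the same cofactor.
\end{lemma}

\begin{proof}
For a polynomial $P$, write $P^*=w^{\deg P}P(1/w,z/w)$. The roots of $F^*$ in $z$ are the branches of the curve. With the notation of Section 3, formula \eqref{eq-trace} and Newton's identities give
\begin{equation}\label{eq-newton}
F^*\equiv\prod_{j\in J}(z-\hat z_j)^{e_j}.
\end{equation}

Let $\Gamma$ be the transversal curve given by Theorem A, and set $r=|J|$. We first show that the weights $e_j$ are constant on each component of $\Gamma$. Let $Q(w,z)$ be the product of the $F_i^*$ over these components. It has degree $r$, and $Q\equiv\prod_{j\in J}(z-\hat z_j)$. Take the map $T$ of \eqref{eq-T}, and apply it with respect to the variables $(w,u)$ to the polynomial $(Q(w,z)-Q(w,u))/(z-u)$. The result is a polynomial $\Phi(w,z)$ of degree at most $r-1$ such that
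$$\Phi\equiv\sum_{j\in J}e_j\prod_{l\neq j}(z-\hat z_l).$$
So $\Phi-e_j\partial_zQ$ has degree at most $r-1$ and vanishes to order greater than $B$ along the branch of $\Gamma$ at $x_j$. By B\'ezout's theorem, it vanishes on the component of $\Gamma$ through $x_j$. At another point $x_l$ at infinity of this component, its value is $(e_l-e_j)\,\partial_zQ(x_l)$, and $\partial_zQ(x_l)\neq0$. Thus $e_l=e_j$.

Let $G$ be the product of the equations of the components of $\Gamma$, each raised to its weight. Then $\deg G=\sum e_j=e$, and $F^*\equiv G^*$ by \eqref{eq-newton}. This means that $\deg(F-G)<e-B$. Finally,
$$(h_F-h_G)F=D(F-G)-h_G(F-G).$$
The right-hand side has degree less than $e-B+d-1<e$. Hence $h_F=h_G$.
\end{proof}

\subsection{The proof of Theorem B}

\begin{proof}[Proof of Theorem \ref{thmB}]
The bound on $\sum\deg F_i$ is Lemma \ref{lem-disjoint}.

Suppose that an irreducible invariant curve $F=0$ over an extension $L$ is not one of the curves $F_i=0$. Take $G$ as in Lemma \ref{lem-cofactor}. Then $P=F-G$ is nonzero, has degree less than $\deg G$, and satisfies $DP=h_GP$. Write $P$ as the product of some $c\in L^*$ and of normalized irreducible factors, each of which defines an invariant curve. Applying Lemma \ref{lem-cofactor} to each factor, we find a product $G_1$ of powers of the $F_i$ such that
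$$\deg G_1=\deg P\qquad\text{and}\qquad h_G=\frac{\delta c}{c}+h_{G_1}.$$
The function $U=G/G_1$ is a nontrivial monomial in the $F_i$, since $\deg G_1<\deg G$. It satisfies $DU=\kappa U$ with $\kappa=\delta c/c$. As $\kappa=h_G-h_{G_1}$, we have $\kappa\in L\cap k[y_1,y_2]=k$. If $L=\C$ with the trivial derivation, then $\kappa=0$ and $U$ is a first integral.

Whenever a function $U$ as in (ii) exists, its value at a generic solution is transcendental over $k$ and satisfies a linear equation of order one. The generic type is then nonorthogonal to the constants. It is not minimal, because the solution has transcendence degree one over the differential field generated by this value.

If no such $U$ exists, the argument above shows that the $F_i=0$ are the only irreducible invariant curves. Then (i) holds by Fact \ref{fact-dictionary}, and the generic type is minimal. The two cases are therefore exclusive and exhaustive. The criterion $m=0$ for the strong minimality of $(S)$ follows from Fact \ref{fact-dictionary} as well, and geometric triviality follows from Fact \ref{fact-HS}.
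\end{proof}

\begin{example}\label{ex-darboux}
Let $\ell_0,\ldots,\ell_d$ be equations of pairwise non-parallel complex lines. Let $a_0,\ldots,a_d$ be positive integers whose sum $e$ exceeds $B$ and is prime to each of them. The vector field dual to the form $\ell_0\cdots\ell_d\sum a_j\,d\ell_j/\ell_j$ has degree $d$ and is regular at infinity. Its exponents are the fractions $e/a_j$, so it has no small resonance. The general level curve of $\prod\ell_j^{a_j}$ is an irreducible invariant curve of degree $e$, which can be arbitrarily large. The transversal curve of Theorem A is the union of the lines.
\end{example}

\subsection{An explicit criterion}
Let $k=\C$, and assume that the exponents are nonzero. The polynomial $R(z)=zf_1^\circ(1,z)-f_2^\circ(1,z)$ then has $d+1$ simple roots $z_0,\ldots,z_d$, which give the singular points at infinity. Set $\mu_j=f_1^\circ(1,z_j)$. The exponent at $z_j$ is $\lambda_j=R'(z_j)/\mu_j$.

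\begin{proposition}\label{prop-explicit}
Suppose that $f-f^\circ-u$ has degree less than $d-2$, where $u=(u_1,u_2)$ is homogeneous of degree $d-2$. Set
$$c_j=\frac{z_ju_1(1,z_j)-u_2(1,z_j)}{2\mu_j-R'(z_j)}.$$
If $\sum_{j\in J}c_j\neq0$ for every nonempty $J\subset\{0,\ldots,d\}$, then $(S)$ is strongly minimal. For each $f^\circ$, this condition holds for all $u$ outside finitely many hyperplanes.
\end{proposition}

\begin{proof}
By \eqref{eq-E}, we have $\hat z_j=z_j+c_jw^2+O(w^3)$. The Abel relation for the monomial $z$ at order two, with weights one, reads $\sum_{j\in J}c_j=0$. The first assertion thus follows from Theorems A and B.

As $u$ varies, $\phi(z)=zu_1(1,z)-u_2(1,z)$ runs through all the polynomials of degree at most $d-1$. Up to a scalar, the only linear relation among the values $\phi(z_j)$ is $\sum_{j=0}^d\phi(z_j)/R'(z_j)=0$. So $\sum_{j\in J}c_j$ can vanish for all $u$ only if $J$ contains all the points and $\mu_j/R'(z_j)$ is independent of $j$. The residue theorem for $f_1^\circ(1,z)\,dz/R(z)$ gives $\sum1/\lambda_j=1$. All the exponents would then be equal to $d+1$, which is a small resonance.
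\end{proof}

\begin{example}\label{ex-23}
For the system \eqref{eq-example}, we have $B=20$ and $R(z)=23(z^3-z)$. At the points $z=-1,0,1$, the $\mu_j$ are $22,-1,22$ and the exponents are $23/11,\,23,\,23/11$. There is no small resonance. The numbers $c_j$ are $1/2,\,-1/21,\,1/2$, and no nonempty subsum vanishes. Hence \eqref{eq-example} is strongly minimal and geometrically trivial.
\end{example}

\section{The exceptional set of parameters}

We now take $k=\C$ and any $n\geq2$.

\subsection{The proof of Theorem C}

\begin{lemma}\label{lem-hypersurface}
Fix a nonzero $a\in\N^{n-1}$ and $b\in\N$. Among the systems which are regular at infinity, those satisfying $\sum a_i\lambda_i=b$, for some ordering $\lambda_1,\ldots,\lambda_{n-1}$ of the exponents at some singular point, form a proper Zariski-closed subset.
\end{lemma}

\begin{proof}
The pairs $(f,\xi)$ with $\xi\neq0$ and $f^\circ(\xi)=\xi$ form an affine bundle over $\C^n\setminus\{0\}$. This is an irreducible variety of the same dimension as $\Xi(n,d)$. Over the open set of systems which are regular at infinity, it is closed in the finite scheme $f^\circ(\xi)=\xi$, because $\xi=0$ is a simple solution. The endomorphism induced by $df^\circ_\xi$ on $\C^n/\C\xi$ can be prescribed arbitrarily. So the relation defines a proper closed subset of this variety, whose image is closed and of smaller dimension.
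\end{proof}

In particular, $\Omega$ is Zariski-open and dense.

\begin{lemma}\label{lem-closed}
The set $\mathcal T\subset\Omega$ of the systems with a transversal invariant curve is a proper Zariski-closed subset of $\Omega$.
\end{lemma}

\begin{proof}
By Propositions \ref{prop-trace} and \ref{prop-converse}, a system of $\Omega$ lies in $\mathcal T$ if and only if some $J$ satisfies the Abel relations with weights one. This is a first-order condition in the language of fields, so $\mathcal T$ is constructible.

On $\Omega$, the exponents are nonzero, so the solutions of $f^\circ(\xi)=\xi$ are simple. Locally, the singular points at infinity depend holomorphically on $f$, and by \eqref{eq-rec} so do the arcs. Hence $\mathcal T$ is closed in the Euclidean topology, and therefore Zariski-closed.

It is proper because a very general system has no invariant curve, by \cite[Theorem 4.3]{Cou11} or \cite[Theorem A]{Jao23}. For $n=2$, this also follows from Proposition \ref{prop-explicit}.
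\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\mathcal R\subset\Omega$ be the set of systems with a small resonance. Theorem A and Fact \ref{fact-dictionary} give $\mathcal T\subset\mathcal E\subset\mathcal T\cup\mathcal R$.

On a compact subset of $\Omega$, the moduli of the exponents are bounded below by some $\eta>0$. A small resonance is then a sum of at most $B/\eta$ exponents, so only finitely many relations $\sum a_i\lambda_i=b$ can occur. Together with Lemmas \ref{lem-hypersurface} and \ref{lem-closed}, this proves (1).

The real points of a proper algebraic subset are nowhere dense among the real systems. Applying this to the complement of $\Omega$, and then to the set given by (1) for a compact neighborhood of each real point of $\Omega$, we obtain the first part of (2). The second part follows from Facts \ref{fact-dictionary} and \ref{fact-HS}.

For $n=2$, the set $\mathcal R$ is the union of the hypersurfaces described in (3), and we have just seen that this union is locally finite. The last assertion of (3) is Proposition \ref{prop-explicit}.
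\end{proof}

\subsection{Consequences in higher dimension}
The absence of invariant curves over all extensions is the condition used by Nishioka \cite{Nis88} and Umemura \cite{Ume90} to prove irreducibility in the sense of Painlev\'e. We recall the argument.

\begin{corollary}\label{cor-classical}
Let $(S)$ be a complex system which is regular at infinity and has neither a small resonance nor a transversal invariant curve, or more generally a system of $\Omega\setminus\mathcal E$ or any system for which \textup{(a)} fails. Let $\C=L_0\subset\cdots\subset L_l$ be a tower of differential fields in which each step is algebraic, of transcendence degree one, or strongly normal. Then every solution of $(S)$ which is algebraic over $L_l$ is an equilibrium.
\end{corollary}

\begin{proof}
By Theorem A, condition (a) fails in each of these cases. Suppose that a solution $y$ is algebraic over $L_i$ but not over $L_{i-1}$. If this step has transcendence degree one, then $\trdeg(L_{i-1}(y)/L_{i-1})=1$, so (a) holds.

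If the step is strongly normal, there are a differential field $M\supset L_{i-1}$, independent from $y$ over $L_{i-1}$, and constants $c_1,\ldots,c_p$ such that $y$ is algebraic over $M(c_1,\ldots,c_p)$. Adjoining these constants one at a time lowers the transcendence degree of $y$ by at most one at each stage. It starts positive and ends at zero, so it takes the value one, and (a) holds again.

Thus $y$ is algebraic over $\C$, which means that it is an equilibrium.
\end{proof}

By Theorem C, this applies to an open dense set of real systems in every dimension.

\begin{corollary}\label{cor-higher}
Let $(S)$ be a complex system which is regular at infinity and has no small resonance. Assume that $f^\circ$ has no irreducible invariant cone of dimension $1<r<n$. Then $(S)$ is strongly minimal if and only if no nonempty set of singular points at infinity satisfies the Abel relations with weights one. In that case, it is geometrically trivial.
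\end{corollary}

\begin{proof}
By Lemma \ref{lem-cone}, an irreducible invariant subvariety of dimension $1<r<n$ over an extension $L$ gives a cone of dimension $r$ over $L$ which is invariant under $f^\circ$. The existence of such a cone of a given degree is a first-order property of the coefficients in the language of fields. So there would be one over $\C$, contrary to the assumption. Only curves remain, and we conclude by Theorem A and Facts \ref{fact-dictionary} and \ref{fact-HS}.
\end{proof}

\end{document}
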